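\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sy}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
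\newcommand{\bt}{\mathbf t}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1.}\ }

\begin{document}

\noindent{\large\bf Lie isomorphisms of semiprime Poisson algebras and of their Hamiltonian Lie algebras}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small{\bf Abstract.} Su showed that, within a subfamily of the Poisson algebras constructed by Xu, the Lie algebra determines the Poisson algebra. We prove a theorem of this kind for all semiprime Poisson algebras, and for all Poisson algebras whose brackets generate the unit ideal, over any commutative ring containing $1/6$. Every isomorphism between faithful Lie ideals, taken modulo centers, is a central multiple of a unique associative isomorphism of the rings of quotients. In particular, two simple Poisson algebras, or two normal noetherian Poisson domains, with nonzero brackets are isomorphic as Lie algebras exactly when they become isomorphic as Poisson algebras after one bracket is multiplied by a central unit. Derivations are described in the same generality. Examples show that the central factor cannot be removed and that characteristics $2$ and $3$ must be excluded.}

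\medskip
\noindent{\it Mathematics Subject Classification (2020): 17B63, 17B40, 17B65}

\section{Introduction}

Let $k$ be a commutative ring in which $6$ is invertible. A \emph{Poisson algebra} is a commutative associative unital $k$-algebra $P$ with a Lie bracket $\{\cdot,\cdot\}$ such that each operator $X_f=\{f,\cdot\}$ is a derivation of the product. Its \emph{center} is $Z(P)=\{f\mid X_f=0\}$. To a Lie ideal $U$ of $P$ we attach the \emph{Hamiltonian Lie algebra}
\begin{equation}
\HH(U)=\{X_u\mid u\in U\}\cong U/(U\cap Z(P)).
\end{equation}
For polynomials on a symplectic space, $\HH(P)$ is the Lie algebra of Cartan type $H$. If $P$ is simple of characteristic zero with nonzero bracket, then $\HH(\{P,P\})$ is a simple Lie algebra [AA]. This paper asks how much of $P$ can be recovered from these Lie algebras.

Osborn and Zhao [OZ] solved the isomorphism problem for a class of graded Hamiltonian Lie algebras. Xu [X] constructed a family of Poisson algebras that are in general not graded, and Su and Xu [SX] classified them as Poisson algebras. Su [Su] considered the subfamily given by $\phi=0$ and $\ell_4=0$ in the notation of [SX], over an algebraically closed field of characteristic zero. He proved that two of its members which are isomorphic as Lie algebras are also isomorphic as Poisson algebras. His proof classifies the Lie algebras and compares the outcome with [SX]. More recently, Bisht, Rani and Tantubay [BRT] computed the automorphisms and derivations for the standard symplectic torus.

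There is also a geometric line of work. Atkin and Grabowski [AG] treated symplectic manifolds, and Grabowski and Poncin [GP] treated polynomial functions on cotangent bundles. Grabowski [G2,\,G3] allowed degenerate brackets on smooth, real-analytic and Stein manifolds, and showed in particular that the Lie algebra of a nowhere vanishing Poisson bracket determines the manifold. Skryabin [Sk] studied Lie algebras of Cartan type over general commutative rings. His Hamiltonian algebras are attached to a symplectic form on a finitely generated projective module of derivations, and we claim no priority for brackets of that special kind.

Each of these settings provides an explicit basis, a space of points, or a symplectic form of finite rank. For associative rings no such structure is needed: Herstein's problems on Lie isomorphisms have been solved for prime rings and their Lie ideals [B,\,BBCM]. We prove the corresponding statement for Poisson algebras.

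A Poisson algebra is \emph{semiprime} if it has no nonzero Poisson ideal whose associative square is zero. Reduced algebras and simple Poisson algebras are semiprime; a semiprime algebra may have nilpotent elements. We write $\wh P$ for the complete ring of quotients of $P$, which for a domain is the field of fractions. An isomorphism $\Phi:P\to P'$ of associative algebras is \emph{conformal with multiplier $c$} if $c$ is an invertible element of $Z(P')$ and
\begin{equation}\label{conf}
\Phi(\{f,g\})=c\,\{\Phi(f),\Phi(g)\}\quad\text{for } f,g\in P.
\end{equation}
In this case $c\Phi$ is an isomorphism of Lie algebras.

\begin{main}
Let $U$ and $U'$ be Lie ideals of Poisson algebras $P$ and $P'$. Suppose that each of the pairs $(P,U)$, $(P',U')$ satisfies one of the following conditions:
\begin{itemize}
\item[\rm(A)] $\{U,P\}$ generates the unit ideal of $P$;
\item[\rm(B)] $P$ is semiprime and $\{U,P\}$ has zero annihilator in $P$.
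\end{itemize}
Then for every Lie algebra isomorphism $\theta:\HH(U)\to\HH(U')$ there is a unique conformal isomorphism $\Phi:\wh P\to\wh{P'}$, with multiplier $c$, such that
\[
\theta(X_u)=X_{c\Phi(u)}\quad\text{for } u\in U.
\]
If both pairs satisfy {\rm(A)}, then $\Phi$ restricts to a conformal isomorphism $P\to P'$.
\end{main}

Condition (A) holds for every noncentral Lie ideal of a simple Poisson algebra. The annihilator condition in (B) is only a normalization, since the annihilator can be factored out without changing $\HH(U)$ (Remark~\ref{normalize}). Thus all Lie ideals of all semiprime Poisson algebras are covered, with no finiteness assumption. Taking $k=\Z[1/6]$ gives the result for isomorphisms of Lie rings. For Krull domains, such as normal affine domains and polynomial algebras in any set of variables, we again obtain $\Phi(P)=P'$.

The proof uses the quadratic relations satisfied by the adjoint representation of $L=\HH(U)$. They form a submodule $R$ of the symmetric square $S^2L$, and $S^2L/R$ consists of second order differential operators on $P$. We show that $R$ acts $P$-linearly on the symbols of these operators, and that the maps commuting with $R$ are multiplications. The general idea of recovering functions from the enveloping algebra of a Lie algebra of vector fields goes back to Razmyslov [R] and Skryabin [Sk]. The relations \eqref{rel} are close in spirit to the differentiators of Billig and Futorny [BF].

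Section 2 isolates a cancellation property shared by cases (A) and (B). Section 3 contains the proof of the Main Theorem, and Section 4 deduces the description of derivations. In Section 5 we apply the result to the whole of Xu's family, recover Su's theorem, and give the examples which delimit the hypotheses.

\section{Thick Poisson Algebras}

The word ``ideal'' refers to the associative product; a Poisson ideal is an ideal which is also a Lie ideal. We identify $f\in P$ with multiplication by $f$. Thus $Xf$ is a composite of operators, whereas $X(f)$ is a value. We have
\begin{equation}\label{leib}
X_{fg}=fX_g+gX_f=X_gf+X_fg,\qquad [X_f,X_g]=X_{\{f,g\}}.
\end{equation}

A subset of $P$ is \emph{dense} if its annihilator is zero. A product of dense ideals is dense. The complete ring of quotients is $\wh P=\varinjlim\Hom_P(\mathfrak i,P)$, where $\mathfrak i$ runs over the dense ideals. We use its standard properties (see [L, \S2.3]):
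\begin{itemize}
\item[(C1)] Each $q\in\wh P$ is multiplied into $P$ by a dense ideal of $P$, and no nonzero $q$ is annihilated by such an ideal.
\item[(C2)] Each $P$-linear map from a dense ideal of $P$ to $\wh P$ is multiplication by a unique element of $\wh P$.
\item[(C3)] Each ring between $P$ and $\wh P$ has $\wh P$ as its complete ring of quotients.
\end{itemize}
By (C1) and (C2), a derivation $d:P\to\wh P$ extends uniquely to $\wh P$, through the formula $d(q)a=d(qa)-q\,d(a)$ for $a,qa\in P$. In particular $\wh P$ is a Poisson algebra, and a biderivation of $\wh P$ is determined by its restriction to $P\times P$.

Let $E$ be a $P$-module and $0\le d\le4$. A \emph{form of degree $d$} is a map $D:P\to E$ obtained by restricting a symmetric $k$-multilinear map $P^d\to E$ to the diagonal. Since $d!$ is invertible, the multilinear map is determined by $D$. Hence $D$ extends canonically to a map $P[\bt]\to E[\bt]$, where $\bt=(t_1,t_2,\dots)$ are central indeterminates. For the same reason, an identity which is homogeneous of degree at most $4$ in each variable can be linearized, and it remains true over $P[\bt]$. We shall also use the fact that a trilinear map which is skew in one pair of arguments and symmetric in another pair is zero.

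For $f$ in $P$ or $P[\bt]$, let $\fa_f$ be the ideal of that ring generated by the elements $\{g,f\}$, $g\in P$. The formula $i\{f,g\}=\{f,ig\}-g\{f,i\}$ shows that
\begin{equation}\label{Iaf}
I\fa_f\subset P\{f,I\}\quad\text{for every ideal } I,
\end{equation}
and likewise over $P[\bt]$. Let $\fp_n$ be the ideal generated by all permanents
\begin{equation}
\sum_{\pi\in S_n}\{g_1,f_{\pi(1)}\}\cdots\{g_n,f_{\pi(n)}\},\qquad g_i,f_j\in P.
\end{equation}
These are Poisson ideals, and $P\{P,P\}=\fp_1\supset\fp_2\supset\cdots$. For $n\le4$, linearization shows that $\fp_n$ is generated by the powers $\{g,f\}^n$.

The following cancellation lemma is a variant of the Dedekind--Mertens argument on contents of polynomials.

\begin{lemma}\label{cancel}
Let $E$ be any $P$-module.

{\rm(1)} Let $D:P\to E$ be a form of degree $d$ with $\fa_f^nD(f)=0$ for all $f\in P[\bt]$. Then $\fp_{n+d}D(P)=0$. If $n+d\le4$, it suffices to assume the identity for $f\in P$.

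{\rm(2)} Let $D:P\times P\to E$ be a form of degree $d\le2$ in each argument, with $\{f,g\}^2D(f,g)=0$ for all $f,g\in P$. Then $\fp_6D(P,P)=0$.
\end{lemma}

\begin{proof}
(1) Take $f,f_j\in P$, and put $h=\sum_{j=1}^{n+d}t_jf_j$ and $s=t_{n+d+1}$. Write $D(f+sh)=\sum_jD_js^j$, so that $D_0=D(f)$ and $D_j=0$ for $j>d$. The coefficient of $s^{n+j}$ in the equations $\prod_{i=1}^n\{g_i,f+sh\}\cdot D(f+sh)=0$ gives
\[
\fa_h^nD_j\subset\sum_{l=1}^n\fa_h^{n-l}D_{j+l}.
\]
By descending induction, $\fa_h^{n+d-j}D_j=0$ for $0\le j\le d$. Thus $\prod_{i=1}^{n+d}\{g_i,h\}\cdot D(f)=0$. Now take the coefficient of $t_1\cdots t_{n+d}$.

(2) The hypothesis remains true over $P[\bt]$. Take $f,h\in P$ and $g\in P[\bt]$, and replace $f$ by $f+sh$ for an indeterminate $s$ not occurring in $g$. The same induction gives $\{h,g\}^4D(f,g)=0$. Linearizing in $h$, we get $\fa_g^4D(f,g)=0$. Apply (1) to the variable $g$.
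\end{proof}

\begin{definition}
The algebra $P$ is \emph{thick} if $\fp_6$ is dense. A Lie ideal $U$ is \emph{faithful} if $\{U,P\}$ is dense, and \emph{full} if $P\{U,P\}=P$.
\end{definition}

The annihilator of a Poisson ideal $J$ is a Poisson ideal. If $P$ is semiprime, then so is $P/\Ann J$: for a Poisson ideal $A$, the equation $A^2J=0$ gives $(AJ)^2=0$ and hence $AJ=0$.

\begin{proposition}\label{thick}
{\rm(1)} If $\fp_1=P$, then $\fp_6=P$.

{\rm(2)} If $\fp_1$ is dense and $P$ is noetherian or semiprime, then $P$ is thick.
\end{proposition}

\begin{proof}
The permanent with $(g_i)=(a,a,a,b,b,b)$ and $(f_j)=(b,b,b,a,a,a)$ equals $-36\{a,b\}^6$. So $\fp_1$ lies in the radical of $\fp_6$. This proves (1) and the noetherian case of (2).

Let $P$ be semiprime and not thick. Take $n$ least such that $J=\Ann\fp_n\ne0$; then $2\le n\le6$. Replacing $P$ by $P/\Ann J$, we may assume that $P\ne0$ is semiprime, $\fp_{n-1}$ is dense, and $\fp_n=0$.

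Let $T=\sum_fPX_f$, a $P$-module of derivations of $P$. In its symmetric algebra over $P$, the elements annihilated by some dense ideal form a graded ideal. Let $G=\bigoplus_lG_l$ be the quotient. Then $G_0=P$. No nonzero element of $G$ is annihilated by a dense ideal, because $\sum_{i\in\mathfrak i}i\,\mathfrak j_i$ is dense whenever the ideals $\mathfrak i$ and $\mathfrak j_i$ are. Let $x_f\in G_1$ be the class of $X_f$. Let $\partial_f$ be the $P$-linear derivation of $G$ induced by $\xi\mapsto\xi(f)$, $\xi\in T$. These derivations commute. We first show that $G_6=0$.

Let $p$ be a permanent of size $n-1$, with arguments $g_i,f_j$. Border its matrix with a row for $g$ and a column for $f$. Since $\fp_n=0$, we get
\[
p\{g,f\}+\sum_{i,j}p_{ij}\{g,f_j\}\{g_i,f\}=0,
\]
where the $p_{ij}$ do not depend on $f,g$. Hence the derivation $\sum p_{ij}x_{g_i}\partial_{f_j}$ acts as $-p$ on $G_1$, and so as $-lp$ on $G_l$. As $\fp_{n-1}$ is dense, we conclude:
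\begin{equation}\label{euler}
\text{if } l\in\{1,2,3,4,6\},\ s\in G_l \text{ and } \partial_f(s)=0\text{ for all } f, \text{ then } s=0.
\end{equation}
For $l\ge n$, any product of $l$ operators $\partial_f$ kills $G_l$, since its values on $G_l$ lie in $\fp_l$. If $n\le4$, then \eqref{euler} gives $G_n=0$, and so $G_6=0$.

If $n\ge5$, then \eqref{euler} gives $\partial_g\partial_fG_6=0$. Put $\iota_f=x_f\partial_f=\partial_fx_f$. For $s\in G_5$ we have $\iota_g\iota_f(s)=x_g\partial_g\partial_f(x_fs)=0$. Therefore
\[
0=[\iota_f,\iota_g](s)=\{g,f\}(x_f\partial_g+x_g\partial_f)(s).
\]
Replacing $g$ by $g+f$ yields $\{g,f\}\iota_f(s)=0$. Since $\fp_3$ is dense, Lemma~\ref{cancel}(1) shows that $\iota_fG_5=0$. Consequently, for $s\in G_4$, the expression $\partial_h(x_fx_gs)$ is skew in $h,f$. It is symmetric in $f,g$, so it vanishes. By \eqref{euler}, $G_6=0$ in this case too.

We draw two consequences. First, the algebra homomorphism $G\to P$ induced by $\xi\mapsto\xi(f)$ shows that $\{g,f\}^6=0$. Second, let $\DD_l$ be the $P$-span of the products of at most $l$ operators $X_f$. The module $\DD_l/\DD_{l-1}$ is a quotient of the $l$th symmetric power of $T$. So for $l\ge6$, each $e\in\DD_l$ is multiplied into $\DD_{l-1}$ by a dense ideal. By induction on $l$,
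\[
[b_1,[b_2,\dots,[b_6,e]\dots]]=0\quad\text{for all } b_i\in P,\ e\in\DD_l,\ l\ge0.
\]
Evaluating at $1$ gives $e(b_1\cdots b_6)\in\sum Pb_i$. Thus the Poisson ideal generated by $b_1\cdots b_6$ lies in $\sum Pb_i$. When the $b_i$ are brackets, the latter ideal is nilpotent, and semiprimeness forces $b_1\cdots b_6=0$. Hence $\fp_1^6=0$, which is impossible because $\fp_1$ is dense and $P\neq0$.
\end{proof}

\begin{remark}\label{normalize}
Let $U$ be any Lie ideal of a semiprime algebra $P$, and put $H=P\{U,P\}$. The Poisson ideal $H\cap\Ann H$ has square zero, so it vanishes. It follows that the image $\overline U$ of $U$ in the semiprime algebra $P/\Ann H$ is faithful, and that the natural map $\HH(U)\to\HH(\overline U)$ is an isomorphism.
\end{remark}

\emph{From here to the end of Section 4, $P$ is thick and $U$ is a faithful Lie ideal.}

\begin{lemma}\label{prop}
Let $d\in\{1,2\}$ and $A(f,g)=\{f,g\}^d$. Let $B:P\times P\to\wh P$ be a form of degree $d$ in each argument such that
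\[
A(g,f)B(f,h)=B(g,f)A(f,h)\quad\text{for } f,g,h\in P.
\]
Then $B=\gamma A$ for a unique $\gamma\in\wh P$.
\end{lemma}

\begin{proof}
Using the hypothesis twice, we find
\[
A(g,f)A(f,h)B(h,l)=A(g,f)B(f,h)A(h,l)=B(g,f)A(f,h)A(h,l).
\]
Lemma~\ref{cancel}(2), in the variables $f,h$, gives $A(g,f)B(h,l)=B(g,f)A(h,l)$. The values of $A$ generate the dense ideal $\fp_d$. Hence $\sum a_iA(g_i,f_i)\mapsto\sum a_iB(g_i,f_i)$ is a well-defined $P$-linear map $\fp_d\to\wh P$, and (C2) applies.
\end{proof}

Let $I=I_U$ be the ideal generated by the squares $\{u,f\}^2$, $u\in U$, $f\in P$. Linearization shows that it is a Poisson ideal. Part (2) of the next lemma adapts an argument of Herstein [H]; compare [G1,\,AA] for Poisson algebras.

\begin{lemma}\label{lie}
{\rm(1)} The ideal $I$ is dense, and $I=P$ if $U$ is full.

{\rm(2)} We have $\{I,P\}\subset U$. In particular, $f^j\{f,i\}=\{f,f^ji\}\in U$ for $f\in P$, $i\in I$, $j\ge0$.

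{\rm(3)} The Lie ideal $\{U,P\}$ is faithful, and it is full if $U$ is. Every dense Poisson ideal is a faithful Lie ideal.
\end{lemma}

\begin{proof}
(1) We compute modulo $I$. We have $\xi(f)\eta(f)\equiv0$ for all $\xi,\eta\in P\HH(U)$. Let $u,v\in U$ and $w=\{v,g\}$. Both $w$ and $gw=\frac12\{v,g^2\}$ lie in $U$, so $wX_g=X_{gw}-gX_w\in P\HH(U)$. Hence
\[
\{u,f\}\{v,g\}\{g,f\}\equiv0.
\]
Linearize in $f$ and multiply by $\{g,f\}$ to get $\{u,f_1\}\{v,g\}\{g,f\}^2\equiv0$. Linearize this in $g$ and multiply by $\{g,f\}$ to get $\{u,f_1\}\{v,g_1\}\{g,f\}^3\equiv0$. Thus $(P\{U,P\})^2\fp_3\subset I$. Together with Proposition~\ref{thick}(1), this proves (1).

(2) From $2\{u,f\}^2=X_u^2(f^2)-2fX_u^2(f)$ we obtain
\begin{equation}\label{IUU}
I\subset P\{U,\{U,P\}\}\subset P\{U,U\}.
\end{equation}
The set $W=\{a\mid\{a,P\}\subset U\}$ contains $U$. It is closed under multiplication, because $\{ab,g\}=\{a,bg\}+\{b,ag\}$. For $u,v\in U$ and $g\in P$ it therefore contains $g\{u,v\}=\{u,gv\}-v\{u,g\}$. So $I\subset W$.

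(3) The first assertion follows from (1) and \eqref{IUU}, and the second from \eqref{Iaf}.
\end{proof}

For an operator $e$ we write $(\ad f)e=fe-ef$. A $k$-linear map $e:P\to\wh P$ has \emph{order at most $n$} if it is killed by every product of $n+1$ maps $\ad f$, $f\in P$. In that case $(\ad f)^ne$ is multiplication by an element $D(f)$. For $n\le4$, $D$ is a form of degree $n$, and it vanishes only if $e$ has order at most $n-1$. Order at most $-1$ means $e=0$.

\begin{lemma}\label{ann}
{\rm(1)} If $e:P\to\wh P$ has order at most $4$ and $e(U)=0$, then $e=0$.

{\rm(2)} If $e:P\to P$ has order at most $2$ and $e(U)\subset Z(P)$, then $e=0$.
\end{lemma}

\begin{proof}
Let $e$ have order at most $n$, and let $D$ be as above. By induction on $n$, it is enough in both cases to prove that $D=0$.

(1) Let $i\in I$. By Lemma~\ref{lie}(2), $(\ad f)^ne$ kills $\{f,i\}$. So $\fa_f\,iD(f)=0$ by \eqref{Iaf}. This argument applies also to $f\in P[\bt]$, since $e$ kills $U[\bt]$. Lemma~\ref{cancel}(1) gives $\fp_5ID(P)=0$, whence $D=0$.

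(2) By (1), $X_ge=0$ for every $g$. Applying $(\ad f)^{n+1}$ gives $(n+1)\{g,f\}D(f)=0$. Now use Lemma~\ref{cancel}(1).
\end{proof}

\section{Isomorphism Classes}

We begin with a module of second order operators. Let $\MM_P$ be the $k$-span of the operators $X_g^2$, $g\in P$. It contains $X_f\circ X_g=\frac12(X_fX_g+X_gX_f)$. For $a\in P$ and $m\in\MM_P$ put
\[
a*m=\tfrac12\bigl(am+ma-m(a)\bigr).
\]
Then $a*X_g^2=X_gaX_g$, and \eqref{leib} gives
\begin{equation}\label{bider}
X_{ab}\circ X_g=a*(X_b\circ X_g)+b*(X_a\circ X_g).
\end{equation}
It follows that $a*X_g^2=X_{ag}\circ X_g-\frac12X_{g^2}\circ X_a$ lies in $\MM_P$. Also $a*(X_gbX_g)=X_gabX_g$. So $*$ makes $\MM_P$ a $P$-module. The Lie algebra $\HH(P)$ acts on $\MM_P$ by $x\cdot m=[x,m]$, and
\begin{equation}\label{compat}
x\cdot(a*m)=x(a)*m+a*(x\cdot m).
\end{equation}

The \emph{symbol} of $m$ is the quadratic form $Q_m:P\to P$ defined by $(\ad f)^2m=2Q_m(f)$. The symbol of $X_g^2$ is $q_g:f\mapsto\{g,f\}^2$, and $Q_{a*m}=aQ_m$. Thus the symbols form a $P$-module $\Sy_P$. The map $m\mapsto Q_m$ is equivariant for the action $(x\cdot s)(f)=x(s(f))-2s(f,x(f))$, where $s(\cdot,\cdot)$ is the symmetric bilinear map belonging to $s$. For $W\subset\MM_P$ we denote by $J(W)$ the ideal generated by all $Q_w(f)$ with $w\in W$, $f\in P$.

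Put $L=\HH(U)$. The symmetric square $S^2L$ over $k$ acts on every $L$-module, the element $xy$ acting as $\frac12(xy+yx)$. Let $\rho:S^2L\to\MM_P$ be its action on $P$, and set
\begin{equation}
\MM=\rho(S^2L),\qquad R=\{r\in S^2L\mid r\cdot L=0\}.
\end{equation}
Then $\MM$ is an $L$-submodule of $\MM_P$ with $J(\MM)=I$. The definition of $R$ involves only the Lie algebra $L$.

\begin{lemma}\label{linear}
{\rm(1)} $R=\ker\rho$, so $\MM\cong S^2L/R$ as $L$-modules.

{\rm(2)} $R$ acts on $\Sy_P$ by $P$-linear maps.
\end{lemma}

\begin{proof}
(1) We have $r\cdot X_u=X_{\rho(r)(u)}$. Apply Lemma~\ref{ann}(2).

(2) Write $r\in R$ as $\sum\lambda_ix_i^2$ with $\lambda_i\in k$ and $x_i\in L$. The symbol of $\rho(r)$ is zero, so
\begin{equation}\label{zerosym}
\sum\lambda_ix_i(a)x_i(g)=0\quad\text{for } a,g\in P.
\end{equation}
Put $C(a,g,h)=\sum\lambda_ix_i(a)\{x_i(g),h\}$. Taking the bracket of \eqref{zerosym} with $h$ shows that $C$ is skew in $a,g$. Replacing $g$ by $\{g,h\}$ in \eqref{zerosym} shows that $C$ is symmetric in $g,h$. Hence $C=0$. By \eqref{compat} and $\rho(r)=0$,
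\[
r\cdot(a*m)-a*(r\cdot m)=2\sum\lambda_ix_i(a)*(x_i\cdot m).
\]
For $m=X_g^2$, the symbol of the right-hand side takes the value $4C(a,g,h)\{g,h\}=0$ at $h$.
\end{proof}

Next we show that $R$ is large. For $f\in P$ define a $P$-linear endomorphism of $\MM_P$ by
\begin{equation}
\Omega_f(m)=Q_m(f)*X_f^2.
\end{equation}
On $\Sy_P$ it induces $\Omega_f(s)=s(f)q_f$. We shall use the dense Poisson ideals
\begin{equation}
\fb=I^3\fp_6,\qquad \fe=\fb^2\fp_6,\qquad \fn=\fe I.
\end{equation}
If $U$ is full, all three are equal to $P$.

\begin{lemma}\label{omega}
For $b\in\fb$ and $f\in P$, some element of $R$ acts on $\MM_P$ as $b\,\Omega_f$.
\end{lemma}

\begin{proof}
Take $i\in I$, and put $w=\{f,i\}$ and $y_j=X_{f^jw}$. By Lemma~\ref{lie}(2), $y_j\in L$. Consider
\begin{equation}\label{rel}
r=\sum_{j=0}^4(-1)^j\binom4jy_{4-j}y_j\in S^2L.
\end{equation}
By \eqref{leib}, $y_j=X_wf^j+jX_fwf^{j-1}=f^jX_w+jf^{j-1}wX_f$. Let $e$ be any operator on $P$, and put $e_n=(\ad f)^ne$. Using the first expression to the left of $e$ and the second to the right, we get
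\begin{equation}\label{sandwich}
\sum_{j=0}^4(-1)^j\binom4jy_{4-j}\,e\,y_j
=X_we_4X_w+4X_fwe_3X_w-4X_we_3wX_f-12X_fwe_2wX_f.
\end{equation}
For $e=1$ this says that $\rho(r)=0$, so $r\in R$. For $e=m\in\MM_P$ the right-hand side equals $-24w^2*\Omega_f(m)$. Now $r\cdot m$ is $\rho(r)m+m\rho(r)$ minus twice the left-hand side of \eqref{sandwich}. So $r$ acts as $48w^2\Omega_f$.

Let $\RR$ be the $k$-module of operators on $\MM_P$ induced by $R$. Linearizing in $i$, we find $\{f,i_1\}\{f,i_2\}\Omega_f\in\RR$ for $i_1,i_2\in I$. The identity
\[
2i_1\{f,i_2\}\{f,i_3\}=\{f,i_1i_2\}\{f,i_3\}+\{f,i_1i_3\}\{f,i_2\}-\{f,i_2i_3\}\{f,i_1\}
\]
and \eqref{Iaf} then give $I^3\fa_f^2\Omega_f\subset\RR$.

The same computation applies to $f\in P[\bt]$ and $i\in I[\bt]$. In that case $r$ is a polynomial in $\bt$ with coefficients in $R$, and we get $I^3\fa_f^2\Omega_f\subset\RR[\bt]$. The left-hand side is a $P$-module. So it lies in $\RR_0[\bt]$, where $\RR_0$ is the largest $P$-submodule of $\End_P(\MM_P)$ contained in $\RR$. To finish, apply Lemma~\ref{cancel}(1) with $E=\End_P(\MM_P)/\RR_0$, $n=2$, $d=4$ and $D(f)=a\Omega_f$, $a\in I^3$.
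\end{proof}

\begin{lemma}\label{sat}
Let $W\subset\MM_P$ be an $R$-stable $k$-submodule, and put $W^\circ=\sum_f\fb*\Omega_f(W)$. Then
\[
\fe J(W)*\MM_P\subset W^\circ\subset W.
\]
\end{lemma}

\begin{proof}
The set $W^\circ$ is a $P$-submodule of $\MM_P$, and it lies in $W$ by Lemma~\ref{omega}. For $b_1,b_2\in\fb$ and $w\in W$ it therefore contains
\[
(b_1\Omega_f)(b_2\Omega_g)(w)=b_1b_2\{f,g\}^2Q_w(g)*X_f^2.
\]
Apply Lemma~\ref{cancel}(2) with $E=\MM_P/W^\circ$ and $D(f,g)=b_1b_2Q_w(g)*X_f^2$.
\end{proof}

In particular, although $\MM$ need not be a $P$-module, it contains the $L$-stable $P$-module
\begin{equation}\label{defN}
\NN=\fn*\MM_P\subset\MM^\circ\subset\MM.
\end{equation}

\begin{lemma}\label{commutant}
Let $W\subset\MM_P$ be an $R$-stable $k$-submodule with $J(W)$ dense, and let $Q_W$ be its image in $\Sy_P$. Every $k$-linear map $\eta:Q_W\to\Sy_P$ which commutes with $R$ is multiplication by a unique element of $\wh P$.
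\end{lemma}

\begin{proof}
By Lemma~\ref{omega},
\begin{equation}\label{comm}
\eta(b\,\Omega_f(s))=b\,\Omega_f(\eta(s))\quad\text{for } b\in\fb,\ f\in P,\ s\in Q_W.
\end{equation}
Since $\fb$ is an ideal, this shows that $\eta$ is $P$-linear on $Q_{W^\circ}$. By Lemma~\ref{sat}, $Q_{W^\circ}$ contains $\ff\Sy_P$, where $\ff=\fe J(W)$ is dense.

For $a\in\ff$ put $B_a(g,f)=\eta(aq_g)(f)$. Take $s=aq_g$ in \eqref{comm} and evaluate at $h$. Since $\fb$ is dense, we obtain
\[
\{g,f\}^2B_a(f,h)=B_a(g,f)\{f,h\}^2.
\]
By Lemma~\ref{prop}, $\eta(aq_g)=\gamma_aq_g$ for a unique $\gamma_a\in\wh P$ independent of $g$. The map $a\mapsto\gamma_a$ is $P$-linear, so $\gamma_a=\gamma a$ for some $\gamma\in\wh P$ by (C2).

Now take any $s\in Q_W$. As $\ff\subset\fb$, equation \eqref{comm} gives $\gamma a\,s(f)q_f=a\,\eta(s)(f)q_f$ for $a\in\ff$. Hence $\fa_f^2\cdot(\eta(s)-\gamma s)(f)=0$, and $\eta(s)=\gamma s$ by Lemma~\ref{cancel}(1). Uniqueness follows from the density of $J(W)$.
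\end{proof}

Recall that a domain is \emph{completely integrally closed} if it contains every element $q$ of its field of fractions such that $qJ\subset J$ for some nonzero ideal $J$. Krull domains have this property. By Proposition~\ref{thick}, the following result contains the Main Theorem.

\begin{theorem}\label{iso}
Let $U,U'$ be faithful Lie ideals of thick Poisson algebras $P,P'$, and let $\theta:\HH(U)\to\HH(U')$ be a Lie algebra isomorphism. There is a unique isomorphism of associative algebras $\Phi:\wh P\to\wh{P'}$ such that $\theta(x)=\Phi x\Phi^{-1}$ for all $x\in\HH(U)$. It is conformal, and its multiplier $c$ satisfies $\theta(X_u)=X_{c\Phi(u)}$. Moreover:

{\rm(1)} If $U$ and $U'$ are full, then $\Phi(P)=P'$ and $c$ is a unit of $P'$.

{\rm(2)} If $P$ and $P'$ are completely integrally closed domains, then $\Phi(P)=P'$. If in addition $U=P$ and $U'=P'$, then $c$ is a unit of $P'$.
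\end{theorem}

\begin{proof}
Objects attached to $(P',U')$ carry a prime. We let $L$ act on $P'$ through $x'=\theta(x)$. By Lemma~\ref{linear}(1), both $\MM$ and $\MM'$ are identified with the $L$-module $S^2L/R$, which we denote by $\MM$. So each $m\in\MM$ acts on $P$ and on $P'$, and has two symbols $Q_m$ and $Q'_m$. The module $\MM$ contains the $P$-module $\NN$ and the $P'$-module $\NN'$. A subset $W\subset\MM$ defines ideals $J(W)\subset P$ and $J'(W)\subset P'$. Each claim below also holds with the roles of $P$ and $P'$ exchanged.

\claim1 \emph{The ideal $J'(\NN)$ is dense in $P'$.}

By Lemma~\ref{lie}, $U_1=\{\fn^2,P\}$ is a faithful Lie ideal contained in $U\cap\fn^2$. Put $L_1=\HH(U_1)$, an ideal of $L$. By \eqref{bider}, $x\circ y\in\NN$ for $x\in L_1$ and $y\in L$.

Suppose that $j\in P'$ annihilates $J'(\NN)$. Then $jx'(g)y'(g)=0$ for $g\in P'$. Linearizing in $g$ and multiplying by $y'(h)$, we get $jx'(g)y'(h)^2=0$. Since $I'$ is dense, $jx'=0$ for all $x\in L_1$.

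Fix $a\in\fn'$ and $y\in L$. The operator $m=y'\,aj\,y'$ on $P'$ lies in $\NN'$, so it is represented by some $r\in S^2L$. For $x\in L_1$ we have, on $P'$,
\[
mx'=y'\,aj\,(x'y'+[y,x]')=0.
\]
Hence $r\cdot[x,z]=0$ for all $z\in L$. Read in $P$, this says that $X_g\rho(r)x$ kills $U$ for every $g\in P$. By Lemma~\ref{ann}(1), these operators vanish. Thus $\rho(r)$ maps the faithful Lie ideal $\{U_1,P\}$ into $Z(P)$, and $\rho(r)=0$ by Lemma~\ref{ann}(2). So $r\in R$ and $m=0$. Taking symbols gives $aj\,y'(g)^2=0$. Therefore $j\fn'I'=0$ and $j=0$.

\claim2 \emph{For $m\in\MM$, we have $Q_m=0$ if and only if $Q'_m=0$.}

The set $K=\{m\in\MM\mid Q_m=0\}$ is an $L$-submodule. Let $j\in\fe'J'(K)$ and $m\in\MM$. Lemma~\ref{sat}, applied to $P'$, gives $j*'m\in K$. Let $r\in R$ act on $\MM_P$ as $b\,\Omega_f$, with $b\in\fb$ and $f\in P$. Then $r$ kills $K$. By Lemma~\ref{linear}(2), applied to $P'$,
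\[
0=Q'_{r\cdot(j*'m)}=jQ'_{r\cdot m}.
\]
The elements $r\cdot m$ span $\MM^\circ$, which contains $\NN$. So $jJ'(\NN)=0$, and $j=0$ by Claim 1. Since $\fe'$ is dense, $J'(K)=0$. The converse follows by symmetry.

\claim3 \emph{There is an algebra isomorphism $\Phi:\wh P\to\wh{P'}$ such that $\Phi x=x'\Phi$ for $x\in L$.}

Fix $a\in P$. By Claim 2, the map $Q'_n\mapsto Q'_{a*n}$, $n\in\NN$, is well defined. It commutes with $R$, because $r\cdot(a*n)-a*(r\cdot n)\in K$ by Lemma~\ref{linear}(2). By Claim 1 and Lemma~\ref{commutant}, there is a unique $\Phi(a)\in\wh{P'}$ with
\begin{equation}\label{defPhi}
Q'_{a*n}=\Phi(a)Q'_n\quad\text{for } n\in\NN.
\end{equation}
Uniqueness shows that $\Phi:P\to\wh{P'}$ is a unital algebra homomorphism. In the same way we obtain a homomorphism $\Psi:P'\to\wh P$ with $Q_{b*'n}=\Psi(b)Q_n$ for $n\in\NN'$.

By Lemma~\ref{sat}, the $P'$-module $W=\fn'J'(\NN)*'\MM_{P'}$ lies in $\NN\cap\NN'$. The ideal $J'(W)=\fn'J'(\NN)\fp'_2$ is dense. Given $a_i\in P$, $b_i\in P'$ and $n\in W$, the element $m=\sum a_i*(b_i*'n)$ is defined, and its two symbols are
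\[
Q_m=\Bigl(\sum a_i\Psi(b_i)\Bigr)Q_n,\qquad Q'_m=\Bigl(\sum\Phi(a_i)b_i\Bigr)Q'_n.
\]
By Claim 2, $\sum a_i\Psi(b_i)=0$ implies $\sum\Phi(a_i)b_i=0$. The converse holds by symmetry. So $a\Psi(b)\mapsto\Phi(a)b$ defines an isomorphism from the subalgebra $P\Psi(P')$ of $\wh P$ onto the subalgebra $\Phi(P)P'$ of $\wh{P'}$. By (C3) it extends to an isomorphism $\Phi:\wh P\to\wh{P'}$, whose inverse extends $\Psi$.

Finally, act by $x\in L$ on \eqref{defPhi} and use \eqref{compat}. This gives $\Phi(x(a))Q'_n=x'(\Phi(a))Q'_n$. By Claim 1, the derivations $x$ and $\Phi^{-1}x'\Phi$ agree on $P$, and hence on $\wh P$.

\claim4 \emph{The isomorphism $\Phi$ is conformal.}

Define a second Poisson bracket on $\wh P$ by $\la g,h\ra=\Phi^{-1}(\{\Phi(g),\Phi(h)\})$. By Claim 3, $L$ acts by derivations of this bracket. Let $f,g,h\in P$, $i\in I$, $w=\{f,i\}$ and $y_j=X_{f^jw}\in L$. By \eqref{leib},
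\[
y_2-2fy_1+f^2y_0=0,\qquad y_1-fy_0=wX_f.
\]
These equations and the Leibniz rule give
\[
\la y_2(g),h\ra-2f\la y_1(g),h\ra+f^2\la y_0(g),h\ra=2w\{f,g\}\la f,h\ra,
\]
and there is a similar formula for the second argument. Adding the two formulas, we find
\[
0=(y_2-2fy_1+f^2y_0)(\la g,h\ra)=2w\bigl(\la g,f\ra\{f,h\}-\{g,f\}\la f,h\ra\bigr).
\]
By \eqref{Iaf} and Lemma~\ref{cancel}(1), the factor $2w$ can be cancelled. Lemma~\ref{prop} now gives $\la\cdot,\cdot\ra=\gamma\{\cdot,\cdot\}$ on $P$, and hence on $\wh P$, for some $\gamma\in\wh P$.

By symmetry, \eqref{conf} holds on $\wh P$ for some $c\in\wh{P'}$. As $\fp_1$ is dense, $c\,\Phi(\gamma)=1$. Each $x\in L$ is a derivation of both brackets, so $x(\gamma)\fp_1=0$. Thus $X_\gamma$ kills $U$, and $X_\gamma=0$ by Lemma~\ref{ann}(1). Hence $\gamma$ is central for both brackets, and $c$ is a central unit. It follows that $\theta(X_u)=\Phi X_u\Phi^{-1}=X_{c\Phi(u)}$.

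\claim5 \emph{The isomorphism $\Phi$ is unique.}

Let $\pi$ be an algebra automorphism of $\wh P$ commuting with $L$. For $m=\sum\lambda_ix_i^2\in\MM$, extend the symbol to $\wh P$ by $Q_m(f)=\sum\lambda_ix_i(f)^2$. Then $Q_m$ commutes with $\pi$. For $a\in P$ and $n\in\NN$, the equation $Q_{a*n}=aQ_n$ remains true on $\wh P$, since both sides come from biderivations. Consequently
\[
\pi(a)\pi(Q_n(f))=Q_{a*n}(\pi(f))=a\,\pi(Q_n(f)).
\]
So $a-\pi^{-1}(a)$ annihilates the dense ideal $J(\NN)=\fn\fp_2$. Thus $\pi$ fixes $P$, and it fixes $\wh P$ by (C1).

\medskip
It remains to prove (1) and (2). Equation \eqref{defPhi} shows that
\[
\Phi(P)\,J'(\NN)\subset J'(\NN).
\]
In case (1), $\NN=\MM$ by \eqref{defN}, so $J'(\NN)=I'=P'$. In case (2), $J'(\NN)$ is a nonzero ideal of a completely integrally closed domain. In both cases $\Phi(P)\subset P'$, and by symmetry $\Phi(P)=P'$. In case (1), we get $P'=\Phi(\fp_1)=c\,\fp_1'=cP'$. In case (2) with $U=P$ and $U'=P'$, we get $c\,\HH(P')=\HH(P')$. Hence $c\,\fp'_1=\fp'_1$, and $c^{\pm1}\in P'$.
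\end{proof}

\begin{corollary}\label{cor}
Suppose that the brackets of $P$ and $P'$ both generate the unit ideal, or that $P$ and $P'$ are completely integrally closed domains with nonzero brackets. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $P$ and $P'$ are isomorphic as Lie algebras;
\item[\rm(ii)] $\HH(P)\cong\HH(P')$;
\item[\rm(iii)] there is a conformal isomorphism $P\to P'$.
\end{itemize}
In the first case they are also equivalent to $\HH(\{P,P\})\cong\HH(\{P',P'\})$. In both cases, the Lie isomorphisms $P\to P'$ are exactly the bijective maps $c\Phi+\zeta$, where $\Phi:P\to P'$ is conformal with multiplier $c$, and $\zeta:P\to Z(P')$ is linear and vanishes on $\{P,P\}$.
\end{corollary}

\begin{proof}
The algebras are thick by Proposition~\ref{thick}. In the first case, $\{P,P\}$ and $\{P',P'\}$ are full by Lemma~\ref{lie}(3). Since $c\Phi$ is a Lie isomorphism whenever $\Phi$ is conformal, the equivalences follow from Theorem~\ref{iso}. A Lie isomorphism $\vartheta:P\to P'$ induces an isomorphism $\HH(P)\to\HH(P')$, so $\zeta=\vartheta-c\Phi$ has central values for suitable $\Phi$ and $c$. For $\zeta$ with central values, $c\Phi+\zeta$ preserves brackets if and only if $\zeta(\{P,P\})=0$.
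\end{proof}

\section{Derivations}

Theorem~\ref{iso} allows nilpotent elements in the base ring. Derivations can therefore be treated as automorphisms over the dual numbers.

\begin{theorem}\label{der}
Let $U$ be a faithful Lie ideal of a thick Poisson algebra $P$. For each derivation $\delta$ of the Lie algebra $\HH(U)$ there is a unique derivation $d$ of the associative algebra $\wh P$ with $\delta(x)=[d,x]$ for $x\in\HH(U)$. There is an element $\lambda\in Z(\wh P)$ such that
\begin{equation}\label{confder}
d(\{f,g\})=\{d(f),g\}+\{f,d(g)\}+\lambda\{f,g\},\qquad \delta(X_u)=X_{d(u)+\lambda u}.
\end{equation}
If $U$ is full, then $d(P)\subset P$ and $\lambda\in Z(P)$.
\end{theorem}

\begin{proof}
Let $\epsilon^2=0$. The Poisson algebra $P[\epsilon]$ over $k[\epsilon]$ is thick. Its Lie ideal $U[\epsilon]$ is faithful, and is full if $U$ is. Also $\HH(U[\epsilon])=\HH(U)[\epsilon]$.

Let $\mathfrak i$ be a dense ideal of $P[\epsilon]$, and let $\mathfrak j$ be its image in $P$. Then $\mathfrak j$ is dense, since $a\mathfrak j=0$ implies $a\epsilon\mathfrak i=0$. The formula $a_1a_2=(a_1+b_1\epsilon)a_2-b_1\epsilon(a_2+b_2\epsilon)$ shows that $\mathfrak j^2[\epsilon]\subset\mathfrak i$. So the dense ideals extended from $P$ are cofinal, and the complete ring of quotients of $P[\epsilon]$ is $\wh P[\epsilon]$.

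Apply Theorem~\ref{iso} to $\theta=1+\epsilon\delta$. By uniqueness, $\Phi$ reduces to the identity modulo $\epsilon$, and then $c$ reduces to $1$. Write $\Phi=1+\epsilon d$ and $c=1+\epsilon\lambda$. The assertions follow by comparing coefficients of $\epsilon$, and the uniqueness of $d$ follows from that of $\Phi$.
\end{proof}

As in Corollary~\ref{cor}, it follows that if $P\{P,P\}=P$, then the Lie derivations of $P$ are exactly the maps $d+\lambda+\zeta$. Here $d$ is an associative derivation of $P$ and $\lambda\in Z(P)$, subject to the first equation of \eqref{confder}, and $\zeta:P\to Z(P)$ is linear and vanishes on $\{P,P\}$.

The term $\lambda$ already occurs for polynomials on a symplectic space, where the Euler derivation $d$ has $\lambda=-2$. The Lie derivation $d-2$ does not kill $1$, so it is outer. It has to be added to the list in [Su, Theorem 4.1] for that algebra.

\section{Applications and Examples}

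Let $\F$ be a field of characteristic zero, and let $\PP_\phi\neq\F$ be one of Xu's central simple Poisson algebras. We use the normal form and notation of [SX, \S2], and display only the parameter $\phi$. The algebra is a semigroup algebra, generated by units $x^\alpha$, $\alpha\in\Gamma$, and polynomial variables $t_q$. Its center is $\F$ by [SX, (2.29)]. For $u,v$ of degrees $\alpha,\beta$, the bracket is
\begin{equation}\label{xu}
\{u,v\}_\phi=\sum_{p\in I_{1,7}}x^{\sigma_p}\bigl(\partial_p(u)\partial_{\bar p}(v)-\partial_{\bar p}(u)\partial_p(v)\bigr)
+\Bigl(\phi(\alpha,\beta)-\sum_{p\in I_4}(\alpha_p\beta_{\bar p}-\alpha_{\bar p}\beta_p)\Bigr)uv.
\end{equation}
Here $\phi$ is a skew-symmetric $\Z$-bilinear form on $\Gamma$, and $\ell_4=|I_4|$. The elements $\sigma_p$, $p\in I_{1,3}$, are linearly independent, and the other $\sigma_p$ are zero. For $p\in I_{5,7}$ one has $\partial_{\bar p}=\partial/\partial t_{\bar p}$.

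\begin{theorem}
{\rm(1)} Two of Xu's algebras are isomorphic as Lie algebras if and only if they become isomorphic as Poisson algebras after one bracket is multiplied by a nonzero scalar. The same condition is equivalent to the isomorphism of their simple Lie algebras $\HH(\{\PP,\PP\})$.

{\rm(2)} Let $\F$ be algebraically closed, and let $\PP_\phi$ have $\ell_4=0$. Then $\PP_\phi$ is isomorphic as a Lie algebra to another member $\PP'$ of the family if and only if $\PP_{c\phi}\cong\PP'$ as Poisson algebras for some $c\in\F^\times$.
\end{theorem}

\begin{proof}
(1) By Corollary~\ref{cor}, it suffices to find one invertible bracket in each algebra. If there is an index $p\in I_{1,3}$, take $\{x^\alpha,x^\beta\}$, where $\alpha$ and $\beta$ are nonzero elements of the radical of $\phi$ on the $p$th and $\bar p$th axes; they exist by [SX, (2.26)]. If $p\in I_{4,6}$, take $\{x^\alpha,t_{\bar p}\}=x^\alpha$, with $\alpha$ the $p$th unit vector. If $p\in I_7$, take $\{t_p,t_{\bar p}\}=1$. If there are no indices, then $\phi\ne0$ by [SX, (2.30)], and we take $\{x^\alpha,x^\beta\}$ with $\phi(\alpha,\beta)\neq0$.

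(2) Let $c\in\F^\times$. Since $\F^\times$ is divisible, $\Gamma$ has a character $\chi$ with $\chi(\sigma_p)=c$ for all $p\in I_{1,3}$; such characters are also used in [SX,\,Su]. Define an algebra automorphism $\pi$ by $x^\alpha\mapsto\chi(\alpha)x^\alpha$ and $t_{\bar p}\mapsto c^{-1}t_{\bar p}$ for $p\in I_{5,7}$, fixing the other variables. By \eqref{xu}, $\pi(\{u,v\}_{c\phi})=c\{\pi(u),\pi(v)\}_\phi$. So multiplying the bracket of $\PP_\phi$ by $c$ produces a copy of $\PP_{c\phi}$. Now apply (1).
\end{proof}

The Poisson isomorphism problem in (2) is solved in [SX, Theorem 3.1]. For $\phi=0$ the scalar disappears, and (2) gives the main theorem of [Su].

\begin{example}[The multiplier is needed]
For $\mu\in\F^\times$, let $P_\mu=\F[x^{\pm1},y^{\pm1}]$ with $\{x,y\}=\mu xy$. This is Xu's algebra with no indices, $\Gamma=\Z^2$ and $\phi=\mu\det$. The map $f\mapsto\mu f$ is a Lie isomorphism $P_\mu\to P_1$. An associative isomorphism sends $x,y$ to scalar multiples of monomials whose exponent matrix has determinant $\pm1$. So a Poisson isomorphism exists only for $\mu=\pm1$. Thus the statement of Su's theorem, taken literally, is false for Xu's full family.
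\end{example}

\begin{example}[The rings of quotients are needed]
Give $\F[x,y,z]$ the bracket with $\{x,y\}=z^4$ and $z$ central. Let $B$ be the ideal $(x,y,z^4)$, and put $P_i=\F+\F z^i+B$ for $i=2,3$. These are Poisson domains. As a Lie algebra, each is the direct sum of $B$ and a two-dimensional abelian algebra. Their centers are $\F[z^2,z^5]$ and $\F[z^3,z^4,z^5]$. These are not isomorphic, since the second needs three generators. So there is no conformal isomorphism $P_2\to P_3$.
\end{example}

\begin{example}[Semiprimeness cannot be omitted from (B)]
Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be the Grassmann algebra over $\F$ on $e_1,e_2,\dots$. Let $P$ be the commutative algebra obtained from $\Lambda$ by redefining the product of two odd elements to be zero. The commutator of $\Lambda$ is a Poisson bracket on $P$, and $\{P,P\}$ is dense. The Lie algebra $\HH(P)\cong\Lambda_1$ is abelian. So it has an automorphism exchanging $X_{e_1}$ and $X_{e_1e_2e_3}=zX_{e_1}$, where $z=e_2e_3$. If this were induced by an algebra automorphism $\Phi$ of $\wh P$, we would have $X_{e_1}=\Phi(z)zX_{e_1}$. That is impossible, because $z^2=0$.
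\end{example}

\begin{example}[Characteristics $2$ and $3$ must be excluded]
Let $\F$ now have characteristic $p\in\{2,3\}$, and let $P=\F[x,y]/(x^p,y^p)$ with $\{x,y\}=1$. This Poisson algebra is simple. It has no proper dense ideal, so $\wh P=P$. Conjugation by an automorphism of $P$ preserves the set of derivations which stabilize the maximal ideal $(x,y)$. We give Lie automorphisms that do not preserve this set.

For $p=2$, the algebra $\HH(P)$ has basis $X_x,X_y,X_{xy}$. The first two elements commute, and $[X_{xy},\cdot]$ fixes both. The map fixing $X_x,X_y$ and sending $X_{xy}$ to $X_{xy}+X_x$ is an automorphism of the required kind.

For $p=3$, let $U$ be the Lie ideal spanned by the monomials other than $x^2y^2$. Then $\HH(U)$ is the familiar Hamiltonian model of $\mathfrak{psl}_3$. Define a linear map $v\mapsto v^*$ on $\F x+\F y$ by $x^*=x^2y$ and $y^*=-xy^2$. For $v,w$ linear and $q$ quadratic, direct calculation gives
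\[
\{q,v^*\}=\{q,v\}^*,\qquad\{v,w^*\}=vw,\qquad\{v^*,w^*\}=0,\qquad\{v,w\}\in\F.
\]
So $X_q\mapsto X_q$, $X_v\mapsto X_{v^*}$, $X_{v^*}\mapsto-X_v$ is an automorphism of $\HH(U)$. It sends $X_x$, which does not stabilize $(x,y)$, to $X_{x^*}$, which does.
\end{example}

\section*{References}
\begin{description}
\item[{[AA]}] A.~Alahmadi and H.~Alsulami, Simplicity of Lie algebras of Poisson brackets, arXiv:1905.13571.

\item[{[AG]}] C.~J.~Atkin and J.~Grabowski, Homomorphisms of the Lie algebras associated with a symplectic manifold, Compositio Math. {\bf76} (1990), 315--349.

\item[{[BBCM]}] K.~I.~Beidar, M.~Bre\v sar, M.~A.~Chebotar and W.~S.~Martindale 3rd, On Herstein's Lie map conjectures, III, J.~Algebra {\bf249} (2002), 59--94.

\item[{[BF]}] Y.~Billig and V.~Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, J.~Reine Angew.~Math. {\bf720} (2016), 199--216.

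\item[{[BRT]}] P.~Bisht, S.~Rani and S.~Tantubay, Automorphism groups and derivation algebras of Hamiltonian Lie algebras, arXiv:2603.11651.

\item[{[B]}] M.~Bre\v sar, Commuting traces of biadditive mappings, commutativity-preserving mappings and Lie mappings, Trans.~Amer.~Math.~Soc. {\bf335} (1993), 525--546.

\item[{[G1]}] J.~Grabowski, The Lie structure of $C^*$ and Poisson algebras, Studia Math. {\bf81} (1985), 259--270.

\item[{[G2]}] J.~Grabowski, Isomorphisms of Poisson and Jacobi brackets, in: {\it Poisson Geometry (Warsaw, 1998)}, Banach Center Publ. {\bf51} (2000), 79--85.

\item[{[G3]}] J.~Grabowski, Local Lie algebra determines base manifold, arXiv:math/0506565.

\item[{[GP]}] J.~Grabowski and N.~Poncin, Automorphisms of quantum and classical Poisson algebras, arXiv:math/0211175.

\item[{[H]}] I.~N.~Herstein, {\it Topics in Ring Theory}, Univ.~of Chicago Press, 1969.

\item[{[L]}] J.~Lambek, {\it Lectures on Rings and Modules}, Blaisdell, 1966.

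\item[{[OZ]}] J.~M.~Osborn and K.~Zhao, Generalized Poisson brackets and Lie algebras of type $H$ in characteristic $0$, Math.~Z. {\bf230} (1999), 107--143.

\item[{[R]}] Yu.~P.~Razmyslov, {\it Identities of Algebras and Their Representations}, Transl.~Math.~Monographs {\bf138}, Amer.~Math.~Soc., 1994.

\item[{[Sk]}] S.~M.~Skryabin, An algebraic approach to the Lie algebras of Cartan type, Comm.~Algebra {\bf21} (1993), 1229--1336.

\item[{[Su]}] Y.~Su, Poisson brackets and structure of nongraded Hamiltonian Lie algebras related to locally-finite derivations, arXiv:math/0304073.

\item[{[SX]}] Y.~Su and X.~Xu, Central simple Poisson algebras, arXiv:math/0011086.

\item[{[X]}] X.~Xu, New generalized simple Lie algebras of Cartan type over a field with characteristic $0$, J.~Algebra {\bf224} (2000), 23--58.
\end{description}

\end{document}
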